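# The X channel with delayed CSIT has exactly 6/5 degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-user X channel with delayed channel state information at the transmitters (CSIT) has exactly 6/5 degrees of freedom (DoF). The converse was previously known only for linear schemes. The proof also gives the whole DoF region, the sum DoF for every antenna configuration, and the sum DoF of two open three-user broadcast problems. Two new schemes show that distributed transmitters lose much less in large networks. With $M$ single-antenna transmitters, the DoF tends to $M$ as the number of receivers grows. The $K$-user interference channel with $K$ antennas per transmitter has $K^{1-o(1)}$ DoF.

## 1. Previous results and the approach

Maddah-Ali and Tse [2] showed that completely outdated CSIT gives the two-user, two-antenna broadcast channel $4/3$ DoF. Placing the two antennas at separate transmitters gives the X channel. There, $8/7$ was achieved in [3] and $6/5$ in [4].

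Lashgari, Avestimehr and Suh [5] proved that $6/5$ is optimal among *linear* schemes. Kao and Avestimehr [6] found the linear DoF for all antenna numbers. For general codes the problem remained open (see [5, 9]). To my knowledge, the best upper bound was the perfect-CSIT value $4/3$ [7].

The table compares our sum-DoF results with the best earlier ones I know. The letters P and D denote instantaneous and delayed CSIT, and $\eta_K=1+\frac12+\dots+\frac1K$.

| Network | Previously known | This paper |
|---|---|---|
| X channel | $[6/5,\,4/3]$ | $6/5$ |
| MIMO X channel | linear DoF [6] | equals the linear DoF |
| 3-user interference channel | $\le 3/2$ [13]; $\le 9/7$ if linear [5] | $\le 9/7$ |
| Broadcast, PPD | $[9/4,\,7/3]$ [8]; $9/4$ if linear [9] | $9/4$ |
| Broadcast, PDD | $[9/5,\,17/9]$ [8]; $9/5$ if linear [9] | $9/5$ |
| $M\times K$ X network, $K\to\infty$ | $\ge 1/\ln 2$ [10]; $\ge\lfloor\sqrt M\rfloor/2$ [11] | $M$ |
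| $M$-antenna broadcast, $K\to\infty$ | $\ge (M-1)/\ln M$; $\ge 3/2$ [2] | $M$ |
| $K$-user MISO interference channel | $\ge\lfloor\sqrt K\rfloor/2$ [11] | $\ge K/\eta_K^2$ |

**Approach.** Our converse has a loose parallel in the alternating-CSIT work of Tandon, Jafar, Shamai and Poor [1]. Their schemes code jointly across CSIT states. Their converse splits the signals by state and bounds each part in the way suited to that state.

In our problem every slot has the same CSIT state. We cut each input at a random signal level that depends on a receiver's past.

- Above the cut, that receiver can decode the input of every antenna separately.
- Below the cut, its signal space is saturated, so no other receiver learns more per antenna.

Every code, linear or not, alternates between these two states, and we bound the two parts separately.

The estimate behind the cut is a collision argument in the spirit of aligned image sets [12] and of Kaufman's proof of the projection theorem [14]. The bookkeeping after the cut follows the rank arguments of [5, 6, 9].

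## 2. Model and results

Transmitter $j$ has $M_j$ antennas and average power at most $P$. Receiver $i$ has $N_i$ antennas and observes
$$Y_i(t)=\sum_j G_{ij}(t)X_j(t)+Z_i(t),\qquad t=1,\dots,n .$$
The noise entries are i.i.d. $\mathcal{CN}(0,1)$. The channel coefficients are i.i.d. over antennas and time. Their law has a density on $\mathbb C$ and a finite second moment, as in Rayleigh fading.

Receivers know the collection $\mathbf G$ of all coefficients. Under delayed CSIT, $X_j(t)$ is an arbitrary function of transmitter $j$'s messages and of all coefficients before time $t$. Messages are independent and uniform. Randomized encoding does not help under the average-error criterion.

Logarithms are binary, and DoF are limits of achievable rates divided by $\log P$. In the X channel, $d_{ij}$ is the DoF of the message $W_{ij}$ from transmitter $j$ to receiver $i$. Put $d_i=d_{i1}+d_{i2}$ and $i'=3-i$.

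**Theorem 1 (X channel).**

(a) With single antennas, the DoF region is the set of nonnegative tuples satisfying
$$d_i+\tfrac23 d_{i'}\le 1,\qquad d_i+d_{i'j}\le 1\qquad(i,j\in\{1,2\}).$$
In particular, the sum DoF is $6/5$.

(b) In general, let $M_1\ge M_2$ and $Q_{ij}=\max(M_j,N_{i'})$, and set
$$\Gamma_i=\min\left\{\frac{\max(M_1+M_2,N_{i'})}{N_{i'}},\ \frac{N_1+N_2}{N_{i'}},\ \frac{Q_{i1}N_{i'}+Q_{i2}(N_1+N_2)}{N_{i'}(Q_{i2}+N_{i'})}\right\}.$$
The sum DoF is $M_1+M_2$ if $M_1+M_2\le\max(N_1,N_2)$. Otherwise it is
$$\frac{\Gamma_1\Gamma_2(N_1+N_2)-\Gamma_1N_2-\Gamma_2N_1}{\Gamma_1\Gamma_2-1}.$$

Linear schemes achieve exactly this region and these values [4; 6, Theorems on linear sum DoF and linear DoF region]. The converse for arbitrary codes is new.

**Theorem 2 (three users).**

(a) The single-antenna three-user interference channel with delayed CSIT has sum DoF at most $9/7$.

(b) The broadcast channel with three transmit antennas and three single-antenna receivers has sum DoF $9/4$ under PPD and $9/5$ under PDD.

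The values in (b) were achieved in [8, Theorems 2 and 3].

**Theorem 3 (many receivers).** Consider $M\ge2$ single-antenna transmitters, each with a message for each of $K$ single-antenna receivers. With delayed CSIT and any prime $p\le\sqrt K$,
$$\mathrm{DoF}\ \ge\ \left(\frac1M+\frac{M-1}{p+1}+\frac1p\right)^{-1}.$$
More generally, suppose the code obtains delayed CSIT only for a preselected set of at most $\lambda n$ slots, and no CSIT for the rest. Then
$$\lim_{K\to\infty}\mathrm{DoF}=1+\lambda(M-1).$$
Both statements also hold for the $M$-antenna broadcast channel.

**Theorem 4 (MISO interference channel).** With $K$ users, $K$ antennas per transmitter, single-antenna receivers and delayed CSIT,
$$K/\eta_K^2\ \le\ \mathrm{DoF}\ \le\ K/\eta_K .$$

## 3. Cutting one channel use into two states

Below, $C$ denotes constants depending only on the antenna numbers and the fading law. The constants $C_\varepsilon$ may also depend on $\varepsilon$.

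For $x\in\mathbb C^M=\mathbb R^{2M}$ and an integer $s\ge0$, let $[x]_s=\lfloor 2^{-s}x\rfloor$, taken in each real coordinate. This names the cube of side $2^s$ containing $x$.

We first record an upper bound. Let $S\ge0$ be any random integer level and let $U=(S,[X]_S)$. Let $Y'=G'X+Z'$ have $N'$ components, with $Z'$ independent of $(X,S,G')$. Then
$$h(Y'\mid U,G')\le 2N'\,\mathbb ES+C. \tag{1}$$
Indeed, given $U$, the input is within distance $\sqrt{2M}\,2^S$ of a known point. A row $g$ of $G'$ therefore contributes at most $\mathbb E\log\big(\pi e(1+2M\|g\|^24^S)\big)\le2\,\mathbb ES+C$. This bound allows $X$ to depend on $G'$.

The next lemma gives a matching lower bound when the input is independent of the channel.

**Lemma 1.** Let $X\in\mathbb C^M$ have finite support. Let $Y=GX+Z\in\mathbb C^N$, with $X,G,Z$ independent, and put $J=I(X;Y\mid G)$. There is a level $S=S(X)$ such that $U=(S,[X]_S)$ satisfies, for every $\varepsilon>0$,
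$$H(U)+2N\,\mathbb ES\le(1+\varepsilon)J+C_\varepsilon, \tag{2}$$
$$H(U\mid Y,G)\le\varepsilon J+C_\varepsilon, \tag{3}$$
$$H([X]_0\mid Y,G)\le 2(M-N)\,\mathbb ES+\varepsilon J+C_\varepsilon. \tag{4}$$
The constants do not depend on the law of $X$.

*Proof.* Put $w_s=1/((s+1)(s+2))$, so that $\sum_{s\ge0}w_s=1$. For $x$ in the support of $X$, define
$$p_s(x)=\Pr([X]_s=[x]_s),\qquad a(x)=\max_{s\ge0}\frac{4^{-Ns}p_s(x)}{w_s}.$$
The terms are positive and tend to zero, so the maximum exists. Let $S(x)$ be the smallest maximizer.

*Step 1: collisions.* Assume for now that the fading density is at most $\beta$. Let $\|v\|_\infty$ be the largest absolute value of a real coordinate of $v$. For $v\neq0$, the entries of $Gv$ are independent, and each has density at most $\beta/\|v\|_\infty^2$. The noise density $\varphi$ is at most 1 and integrates to 1. Hence
$$\mathbb E\,\varphi(Gv+Z)\le C\min(1,\|v\|_\infty^{-2N})\le C\sum_{s\ge0}4^{-Ns}\,\mathbf 1\{\|v\|_\infty\le2^s\}. \tag{5}$$

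Let $X'$ be an independent copy of $X$, and put $b_s(x)=\Pr(\|X'-x\|_\infty\le2^s)$. This is at most the mass of the $9^M$ level-$s$ cubes equal or adjacent to the cube of $x$. Summing over cubes gives
$$\mathbb E\,[\,b_s(X)/p_s(X)\,]\le9^M. \tag{6}$$

The density of $Y$ given $G=g$ is $f(y\mid g)=\mathbb E\,\varphi(y-gX')$. By (5) and the definition of $a$,
$$\mathbb E[f(Y\mid G)\mid X=x]\le C\sum_s4^{-Ns}b_s(x)\le C\,a(x)\sum_s w_s\frac{b_s(x)}{p_s(x)} .$$
With (6), this gives $\mathbb E[f(Y\mid G)/a(X)]\le C$. By Jensen's inequality,
$$h(Y\mid G)\ge-\mathbb E\log a(X)-C=\mathbb E\big[2NS-\log p_S(X)+\log w_S\big]-C .$$

*Step 2: proof of (2).* The numbers $w_s\Pr([X]_s=q)$ form a probability distribution on pairs $(s,q)$. Gibbs' inequality therefore gives $H(U)\le\mathbb E[-\log w_S-\log p_S(X)]$. Since $J=h(Y\mid G)-N\log(\pi e)$,
$$J\ge H(U)+2N\,\mathbb ES-2\,\mathbb E\log(1/w_S)-C .$$
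For every $\delta\in(0,1)$ we have $\log(1/w_s)\le\delta s+C_\delta$. Thus
$$J\ge(1-\delta)\big(H(U)+2N\,\mathbb ES\big)-C_\delta. \tag{7}$$

Now allow an unbounded density. Choose $\beta$ so that, with probability at least $1-\delta$, the density is at most $\beta$ at every entry of $G$. Conditioned on this event, the entries are i.i.d. with bounded density.

The level $S$ does not depend on the fading law, and $I(X;gX+Z)\ge0$ for every $g$. So (7) holds in general with $(1-\delta)^2$ in place of $1-\delta$. Taking $\delta$ small proves (2).

*Step 3: proofs of (3) and (4).* By (1), $I(U;Y\mid G)\ge J-2N\,\mathbb ES-C$. Subtract this from $H(U\mid G)=H(U)$ and use (2) to obtain (3).

A level-$s$ cube contains $4^{Ms}$ unit cubes, so $H([X]_0)\le H(U)+2M\,\mathbb ES$. Applying (1) at level zero gives $I([X]_0;Y\mid G)\ge J-C$. Subtract and use (2) to obtain (4). ∎

## 4. Cutting a whole code

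Write $a\lesssim b$ if $a\le b+n\,o(\log P)$, where the $o(\log P)$ term is uniform over block lengths and codes. When we apply Fano's inequality, we also allow a term that is $o(n)$ at fixed $P$. From now on, all information quantities of a block are conditioned on $\mathbf G$.

Let $W$ denote all the messages. For a receiver with $N$ antennas and $M$ transmit antennas in total, the Gaussian entropy bound gives
$$I(W;Y^n)\lesssim n\min(M,N)\log P. \tag{8}$$

Let $V$ be a subset of the messages. Call a transmitter *live* if it has a message outside $V$. Given $(V,\mathbf G)$, the signals of the other transmitters are known, and we subtract them from all outputs.

**Proposition 2.** Suppose the live transmitters have $M$ antennas in total. Let $Y$ be an $N$-antenna receiver whose CSIT is delayed. Let $Y'$ be another receiver, with $N'$ antennas and either delayed or instantaneous CSIT. Put $B=I(W;Y^n\mid V)$. Then
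$$I(W;Y'^n\mid Y^n,V)\lesssim\frac{\min\{N',(M-N)^+\}}{N}\,B. \tag{9}$$
If there are two live transmitters, with messages $W^{(1)}$ and $W^{(2)}$ outside $V$, then also
$$I(W;Y'^n\mid V)\lesssim I(W^{(1)};Y^n\mid V)+I(W^{(2)};Y^n\mid V)+\frac{N'}{N}B. \tag{10}$$

*Proof.* Write $Y(t)=G(t)X(t)+Z(t)$, where $X(t)$ collects the live inputs. Let $\Omega_t$ consist of all coefficients before time $t$, together with any current coefficients known to the transmitters. Put
$$F_t=(V,Y^{t-1},\Omega_t).$$
Given $F_t$, the input $X(t)$ has finite support. It is independent of $(G(t),Z(t))$, which keep their original law.

Apply Lemma 1 to this conditional law. Its explicit construction is measurable in $F_t$. We obtain $S_t$ and $U_t=(S_t,[X(t)]_{S_t})$. Put $\kappa=2\sum_t\mathbb ES_t$.

The coefficients outside $(\Omega_t,G(t))$ are independent of $(W,F_t,G(t),Z(t))$. The chain rule therefore gives
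$$B=\sum_t I\big(X(t);Y(t)\mid F_t,G(t)\big).$$
So $B$ is the sum over $t$ of the average value of $J$ in Lemma 1.

Average (2)–(4) over $F_t$ and sum over $t$. The resulting errors are $\varepsilon B+nC_\varepsilon$ for every $\varepsilon>0$, so by (8) they are $n\,o(\log P)$. For the rest of the proof we also suppress the conditioning on $V$. Since conditioning reduces entropy,
$$N\kappa\lesssim B,\qquad H(U^n\mid Y^n)\lesssim0,\qquad H([X]_0^n\mid Y^n)\lesssim(M-N)^+\kappa. \tag{11}$$

The levels themselves are cheap to describe. By Gibbs' inequality, $H(S^n)\le\sum_t\mathbb E\log(1/w_{S_t})\le\varepsilon\kappa+nC_\varepsilon$. Hence
$$H(S^n)\lesssim0. \tag{12}$$
Finally, (1) gives
$$h(Y'^n\mid U^n)\lesssim N'\kappa,\qquad h(Y'^n\mid[X]_0^n)\lesssim0. \tag{13}$$

*Proof of (9).* For any discrete variable $T$,
$$I(W;Y'^n\mid Y^n)=h(Y'^n\mid Y^n)-h(Z'^n)\le H(T\mid Y^n)+h(Y'^n\mid T)-h(Z'^n).$$
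Take $T=U^n$, and then $T=[X]_0^n$. Equations (11) and (13) give the two bounds in (9).

*Proof of (10).* The same argument without conditioning on $Y^n$ gives
$$I(W;Y'^n)\lesssim H(U^n)+N'\kappa. \tag{14}$$
Write $U^n=(S^n,U^{(1)},U^{(2)})$, where $U^{(j)}=([X_j(t)]_{S_t})_{t\le n}$.

We now use that the transmitters are separate: given $(V,\mathbf G)$, the variable $U^{(j)}$ is a function of $(W^{(j)},S^n)$. Therefore
$$H(U^{(j)})=I(U^{(j)};Y^n)+H(U^{(j)}\mid Y^n)\le I(W^{(j)};Y^n)+H(S^n)+H(U^n\mid Y^n).$$
By (11) and (12),
$$H(U^n)\lesssim I(W^{(1)};Y^n)+I(W^{(2)};Y^n).$$
Substitute this and $N\kappa\lesssim B$ into (14). ∎

We can now extend the rank-ratio inequalities of [5, 6] to arbitrary codes.

**Proposition 3.** In the two-transmitter setting of Proposition 2, let $M_1\ge M_2$, $Q_j=\max(M_j,N)$ and $A=I(W;Y'^n\mid V)$. Then
$$A\lesssim\min\left\{\frac{\max(M_1+M_2,N)}N,\ \frac{N+N'}N,\ \frac{Q_1N+Q_2(N+N')}{N(Q_2+N)}\right\}B .$$
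With single antennas, this reads $A\lesssim\frac32B$.

*Proof.* The first two bounds follow from $A\le B+I(W;Y'^n\mid Y^n,V)$ and (9).

For the third, put $B_j=I(W^{(j)};Y^n\mid W^{(3-j)},V)$. Then $B_j\le B$ and $I(W^{(3-j)};Y^n\mid V)=B-B_j$. So (10) becomes
$$A+B_1+B_2\lesssim(2+N'/N)B. \tag{15}$$
Independence of the messages gives
$$A\le\sum_{j=1}^2 I(W^{(j)};Y'^n\mid W^{(3-j)},V).$$
Apply (9) with $W^{(3-j)}$ added to $V$, so that only transmitter $j$ is live. The $j$-th term is then $\lesssim(Q_j/N)B_j$. Thus
$$NA\lesssim Q_1B_1+Q_2B_2\le Q_2(B_1+B_2)+(Q_1-Q_2)B. \tag{16}$$
Adding $Q_2$ times (15) to (16) gives
$$(N+Q_2)A\lesssim\big(Q_1+Q_2(N+N')/N\big)B.\qquad∎$$

## 5. Proofs of Theorems 1 and 2

**Theorem 1.** Let $V$ be the two messages for receiver $i'$. Take $Y=Y_{i'}$ and $Y'=Y_i$, and let $R_i$ be the total rate to receiver $i$. Fano's inequality, Proposition 3 and (8) give
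$$nR_i\lesssim A\lesssim\Gamma_iB,$$
$$nR_{i'}\lesssim I(V;Y_{i'}^n)=I(W;Y_{i'}^n)-B\lesssim n\min(N_{i'},M_1+M_2)\log P-B .$$
Eliminate $B$, let $n\to\infty$, and then let $P\to\infty$:
$$d_i+\Gamma_id_{i'}\le\Gamma_i\min(N_{i'},M_1+M_2),\qquad i=1,2. \tag{17}$$

If $M_1+M_2\le N_{i'}$ for some $i$, then $\Gamma_i=1$ and the sum DoF is at most $M_1+M_2$. Otherwise both $\Gamma_i$ exceed 1. Adding the inequalities for $i=1,2$ with weights $\Gamma_2-1$ and $\Gamma_1-1$ proves (b).

With single antennas, $\Gamma_i=3/2$, and (17) is the first inequality of (a). Adding its two instances gives $d_1+d_2\le6/5$.

The second inequality of (a) is known [7], and it also follows from (9). Let $V$ contain every message except $W_{i'j}$. Applying (9) with $M=N=1$,
$$nR_{i'j}\lesssim I(W;Y_{i'}^n\mid V)\lesssim I(W;Y_i^n\mid V).$$
Also $nR_i\lesssim I(V;Y_i^n)$. Add the two bounds and use (8). ∎

In Theorem 2, $W_k$, $R_k$ and $d_k$ refer to the single message for receiver $k$.

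**Theorem 2(a).** By Fano's inequality and (9) with $M=N=1$,
$$nR_2\lesssim I(W_2;Y_2^n\mid W_1,W_3)\lesssim I(W_2;Y_1^n\mid W_1,W_3).$$
Also $nR_1\lesssim I(W_1;Y_1^n\mid W_3)$. Add these and apply Proposition 3 with $V=W_3$:
$$n(R_1+R_2)\lesssim I(W;Y_1^n\mid W_3)\lesssim\tfrac32I(W;Y_3^n\mid W_3)\lesssim\tfrac32\,n(\log P-R_3).$$
So $2d_1+2d_2+3d_3\le3$. Summing the three cyclic versions gives $d_1+d_2+d_3\le9/7$. ∎

**Theorem 2(b).** Suppose receiver 3 has delayed CSIT. Put $B=I(W;Y_3^n\mid W_3)$ and $B'=I(W;Y_3^n\mid W_1,W_3)$. Fano's inequality, (8) and (9) give
$$nR_1\lesssim I(W_1;Y_3^n\mid W_3)+I(W;Y_1^n\mid Y_3^n,W_3)\lesssim(B-B')+B,$$
$$nR_2\lesssim I(W;Y_2^n,Y_3^n\mid W_1,W_3)\lesssim2B',\qquad nR_3\lesssim n\log P-B .$$
Hence $d_1/2+d_2/4+d_3\le1$.

Under PPD, this and $d_1,d_2\le1$ bound the sum by $9/4$.

Under PDD, we may also exchange users 2 and 3. Adding the two inequalities gives $d_1+\frac54(d_2+d_3)\le2$. With $d_1\le1$, the sum is at most $9/5$. ∎

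## 6. Many receivers: proof of Theorem 3

The scheme resembles scheme $S_2^{4/3}$ of [1], which is a variant of [2]. Signals collide in slots with delayed CSIT and are repaired in slots that need no CSIT. The repair uses the monomials of Cadambe and Jafar [13], chosen after the channel is known. Such retrospective use of asymptotic alignment is due to [11].

**Noise.** In this section and the next, it suffices to give a finite linear scheme that almost surely decodes without noise. To meet the power constraint, scale all inputs in each slot by a common factor that depends on past channels. Receivers can undo this scaling.

Each data symbol is then recovered in Gaussian noise of variance $\sigma^2(\mathbf G)$, which is almost surely finite and independent of $P$. Coding over repeated blocks achieves the rate $\mathbb E\log(1+P/\sigma^2(\mathbf G))$ per symbol. By Fatou's lemma, this is at least $(1-o(1))\log P$.

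**Lemma 4.** Fix a transmitter $j$ and disjoint groups of receivers $\mathcal B_1,\dots,\mathcal B_q$. Let $\nu=(M-1)\sum_g|\mathcal B_g|$ and $\ell=L^\nu$, where $L\ge1$ is an integer. Suppose all transmitters $i$ simultaneously send vectors $x_i\in\mathbb C^{q\ell}$, using $q\ell$ slots.

There are linear functions $s_1,\dots,s_q\in\mathbb C^\ell$ of $x_j$, and $(L+1)^\nu$ linear forms in each $x_i$ with $i\ne j$, such that almost surely:

1. $s_1,\dots,s_q$ together determine $x_j$.
2. Each receiver in $\mathcal B_g$ can compute $s_g$ from its own outputs and those forms.

All coefficients depend only on the channels in these $q\ell$ slots.

*Proof.* Index the slots by $t=(c,u)$, with $1\le c\le q$ and $1\le u\le\ell$. Put $b_g(t)=c^{g-1}$. For $r\in\mathcal B_g$ and $i\ne j$, define
$$z_{ri}(t)=b_g(t)\,G_{ri}(t)/G_{rj}(t).$$
There are $\nu$ such variables in each slot. In multi-index notation, set
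$$s_g(\alpha)=\sum_t b_g(t)z(t)^\alpha x_j(t),\qquad\alpha\in\{0,\dots,L-1\}^\nu,$$
$$\hat x_i(\gamma)=\sum_t z(t)^\gamma x_i(t),\qquad\gamma\in\{0,\dots,L\}^\nu .$$
Receiver $r\in\mathcal B_g$ can form
$$\sum_t b_g(t)z(t)^\alpha\frac{Y_r(t)}{G_{rj}(t)}=s_g(\alpha)+\sum_{i\ne j}\hat x_i(\alpha+e_{ri}),$$
where $e_{ri}$ is a unit multi-index. This proves property 2.

For property 1, the determinant of the square matrix $(b_g(t)z(t)^\alpha)_{(g,\alpha),t}$ is a polynomial in the variables $z_{ri}(t)$. Number the variables in each slot $m=1,\dots,\nu$, and substitute $z_m(c,u)=u^{L^{m-1}}$. The matrix becomes a Kronecker product of two invertible Vandermonde matrices. So the polynomial is not identically zero.

Given the coefficients $G_{rj}(t)$, the variables $z_{ri}(t)$ are independent and have densities. The determinant is therefore almost surely nonzero. ∎

**The scheme.** Identify $p^2$ of the receivers with the points of the plane $\mathbb F_p^2$. The $q=p+1$ lines through a point $k$ partition the other points into $q$ groups. Take $\nu=(M-1)(p^2-1)$ and $\ell=L^\nu$. Transmitter $j$ has a vector $x_{kj}\in\mathbb C^{q\ell}$ for receiver $k$.

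*Phase 1.* For each $k$, all transmitters $j$ send $x_{kj}$ simultaneously. This takes $p^2q\ell$ slots. Only these slots need to be fed back.

*Phase 2.* For each pair $(k,j)$, apply Lemma 4 to the slots devoted to $k$, with the groups just described. The transmitters $i\ne j$ broadcast their forms one at a time. This takes $p^2M(M-1)(L+1)^\nu$ slots in total.

Now $x_{kj}$ is equivalent to $q$ pieces $s_{kj\Lambda}$, one for each line $\Lambda$ through $k$. Every receiver in $\Lambda\setminus\{k\}$ knows $s_{kj\Lambda}$.

*Phase 3.* For each $j$ and each of the $pq$ lines $\Lambda$, transmitter $j$ alone sends $\sum_{k\in\Lambda}s_{kj\Lambda}$. This takes $Mpq\ell$ slots. Each receiver on $\Lambda$ knows every summand except its own, so it recovers its own. Receiver $k$ thus obtains all $q$ pieces of each $x_{kj}$.

The scheme delivers $Mp^2q\ell$ symbols. The time per symbol is
$$\frac1M+\frac{M-1}{p+1}\Big(1+\frac1L\Big)^\nu+\frac1p .$$
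Letting $L\to\infty$ proves the first claim. The resulting DoF tends to $M$ as $p\to\infty$.

**The limit.** Use this scheme for a fraction $\lambda$ of the time and single-user transmission otherwise. This approaches $1+\lambda(M-1)$.

For the converse, let the transmitters cooperate. As in [1], give all receivers the same channel and noise in the slots that are never fed back. No receiver's error probability changes. Pooling all outputs then yields at most $M$ DoF per fed-back slot and one DoF per other slot. Hence $\mathrm{DoF}\le\lambda M+1-\lambda$. ∎

## 7. Proof of Theorem 4

The upper bound follows by letting the transmitters cooperate [2, Theorem 2].

For the lower bound, we use the linear scheme of [2, Theorem 1]. For some integer $m$, it lets one $K$-antenna transmitter with delayed CSIT deliver $m$ arbitrary symbols to each of $K$ receivers in $m\eta_K$ slots.

Define a *sum task* for a set $\mathcal A$ of transmitters as follows. Each $i\in\mathcal A$ holds a vector $r_{ki}$ for every receiver $k$. Receiver $k$ must recover $\sum_{i\in\mathcal A}r_{ki}$.

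**Claim.** If $|\mathcal A|=a$, a sum task with vectors of length $a!\,m$ can be completed in $\eta_K\eta_a$ slots per unit length.

The case $a=1$ is the scheme of [2]. For $a>1$, split every vector into $a$ equal parts $r_{ki}^{(j)}$, indexed by $j\in\mathcal A$. All transmitters run the scheme of [2] simultaneously, with transmitter $j$ sending $(r_{kj}^{(j)})_k$. This takes $\eta_K/a$ slots per unit length.

For each $j$, receiver $k$ applies the linear decoder belonging to transmitter $j$ to its outputs. It obtains
$$r_{kj}^{(j)}+\sum_{i\in\mathcal A\setminus\{j\}}e_{ki}^{(j)} .$$
Here $e_{ki}^{(j)}$ is a linear function of transmitter $i$'s signal, with coefficients determined by channels that are now in the past. So transmitter $i$ can compute it.

To finish part $j$, receiver $k$ needs only
$$\sum_{i\in\mathcal A\setminus\{j\}}\big(r_{ki}^{(j)}-e_{ki}^{(j)}\big).$$
This is a sum task for $a-1$ transmitters. Complete these $a$ tasks one after another. By induction, the total time per unit length is $\eta_K/a+\eta_K\eta_{a-1}=\eta_K\eta_a$, which proves the claim.

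Finally take $a=K$, let $r_{kk}$ be user $k$'s data, and set $r_{ki}=0$ for $i\ne k$. Each user receives one symbol per $\eta_K^2$ slots. ∎

## 8. What remains open

The converses in Theorems 1 and 2 use a fading density and do not cover singular fading laws. The three-user interference channel still lies between $36/31$ [10] and $9/7$. Theorem 3 determines the limit in $K$, not the value at each finite $K$. Theorem 4 leaves a logarithmic factor and uses global delayed CSIT.
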